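\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sm}[1]{\Sigma^{\mathsf{mon}}_{#1}}
\newcommand{\Dm}{\Delta^{\mathsf{mon}}_1}
\newcommand{\FO}{\textsl{FO}}
\newcommand{\Bool}{\textsl{B}}
\newcommand{\cF}{\mathcal F}
\newcommand{\pA}{\mathbf A}
\newcommand{\pG}{\mathbf G}
\newcommand{\pC}{\mathbf C}
\newcommand{\pV}{\mathbf V}
\newcommand{\pW}{\mathbf W}
\newcommand{\gc}{\mathsf c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\clash}{\mathit{clash}}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\link}{\mathit{link}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\arr}{{\triangleright}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Perfect Matchings and the Group Complexity\\
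  of Height Fragments of Picture Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Matz proved that $k$ blocks of set quantifiers can define a picture language
  whose height-$m$ fragments have group complexity $k$-fold exponential in $m$,
  and that putting first-order quantifiers in front does not increase this
  growth rate. We give a short and elementary proof of his theorem.

  The witness formulas become simple because they need to be correct on
  well-formed pictures only. The matching bound is an induction based on
  K\H{o}nig's theorem: a relation on $n$ points contains a permutation or
  factors through $n-1$ points. This induction replaces the block product, the
  Fundamental Lemma of Complexity, and Rhodes' theorem on the monoid of binary
  relations.

  \paragraph{Keywords:} Picture languages, monadic second-order logic,
  first-order closure, group complexity, perfect matchings
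\end{abstract}

\tableofcontents

\section{Introduction}

Over pictures, the alternation of set quantifiers in monadic second-order logic
yields a strict hierarchy \cite{MT97,Sch97}. How much is gained by allowing
first-order quantifiers in front of the set quantifiers has been studied for
graphs in \cite{AFS00,JM01} and for pictures in \cite{Mat99}. In \cite{Mat12},
Matz showed that they cannot make up for one further block of set quantifiers.
Following \cite{GRST96,MT97}, he reads the pictures of a fixed height $m$ as
words of columns. His main theorem (Theorem~\ref{th:main} below) determines how
fast the group complexity of the resulting word languages can grow with $m$.

The proof in \cite{Mat12} has two parts. The expressibility part starts from
the theorem of \cite{Sch97,Mat99} that a $k$-fold exponential picture length is
definable. It establishes closure under concatenation and iteration by
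relativizing formulas, and then implements matrix multiplication by arithmetic
on column numbers. The non-expressibility part describes a first-order
quantifier by a block product and applies the Fundamental Lemma of Complexity
\cite{Rho74b}. Both parts use Rhodes' theorem \cite{Rho74a} that the monoid of
relations on $n$ points has complexity $n-1$.

The proof given here uses none of these results. It rests on two observations.

First, to bound the complexity of a syntactic monoid from below, it is enough to
understand one subsemigroup. So the formula need not check that its input is
well-formed. We write the names of the matrix indices into the picture, and the
formula only compares names.

Second, products of relations on $n$ points reduce to products of relations on
$n-1$ points. One permutation automaton makes every factor reflexive, except for
those without a perfect matching. The latter pass through $n-1$ points, and one
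aperiodic automaton computes the product from each of them to the next. What is
left over are products of reflexive relations, and these are first-order
definable. Thus the reduction absorbs all first-order quantifiers at once.

Several ingredients come from earlier work. From \cite{Mat12} we keep the idea
of testing whether a product of relations is non-empty, and
Lemma~\ref{lem:delta}(a) is a variant of an observation made there. Nested
truth tables as names go back to Stockmeyer \cite{Sto74}, and were used for
pictures in \cite{Sch97}. Lemma~\ref{lem:strip} is a short form of the lower
bound method of Rhodes and Tilson \cite{RT71}, and Lemma~\ref{lem:nfa} is from
\cite{MT97}; we prove both. The induction in Section~\ref{sec:words} is modelled
on Zeiger's decomposition of deterministic automata \cite{Zei67}. Its first step
is the passage from relations with a perfect matching to reflexive relations and
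permutations, as found in \cite{GV20}. That a left-to-right labelling can make
products over intervals first-order definable is an idea of Colcombet
\cite{Col07}; what matters here is the number of groups in the labelling. The
induction also yields the upper bound in Rhodes' theorem. We have not compared
it with the proof in \cite{Rho74a} and claim no priority for that consequence.

\section{Basic Notions}

\subsection{Pictures and Formulas}

We write $[n]=\{1,\ldots,n\}$. Fix an alphabet $\Gamma=\{0,1\}^I$ with $I$
finite and non-empty. A \emph{picture} is a non-empty matrix over $\Gamma$.
Formulas speak about its positions, using equality, the vertical and the
horizontal successor relation, and one free set variable for each component
$\mu\in I$. For a picture language $L$, the \emph{height-$m$ fragment} $L[m]$ is
the set of its pictures with $m$ rows, regarded as words over $\Gamma^m$.

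\subsection{Quantifier Alternation Classes}

All formula classes are taken up to equivalence over pictures. For a class
$\cF$, let $\Bool(\cF)$ be its boolean closure, $\FO(\cF)$ its closure under
boolean connectives and first-order quantifiers, and $\Sm1(\cF)$ its closure
under $\wedge$, $\vee$ and existential set quantifiers. The class $\Sm0$
consists of the first-order formulas, and $\Sm{k+1}=\Sm1(\Bool(\Sm k))$. A
formula is in $\Dm$ if both it and its negation are in $\Sm1$. The class $\Dm$
is closed under boolean connectives.

Put $\Pi^0_0(\Dm)=\Dm$, and let $\Pi^0_{j+1}(\Dm)$ be the closure of
$\Bool(\Pi^0_j(\Dm))$ under $\wedge$, $\vee$ and universal first-order
quantifiers. A first-order quantifier can be replaced by a quantifier over
singleton sets. By induction on $j\geq1$, the negation of a
$\Pi^0_j(\Dm)$-formula is therefore in $\Sm j$. Together with
$\Dm\subseteq\Sm1$, this gives
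\begin{equation}\label{eq:incl}
  \Sm1(\Pi^0_{k-1}(\Dm))\;\subseteq\;\Sm k\;\subseteq\;\FO(\Sm k)
  \qquad(k\geq1).
\end{equation}

\subsection{Syntactic Monoid and Group Complexity}

The syntactic monoid of a word language $K$ is denoted $M(K)$. A semigroup
\emph{divides} another one if it is a homomorphic image of a subsemigroup of it.
We write $B_n$ for the monoid of relations on $[n]$, composed from left to
right. It contains the monoid $T_n$ of mappings and the group $\Sym_n$ of
permutations.

Let $\pA$ and $\pG$ be the pseudovarieties of finite aperiodic semigroups and of
finite groups. Given a left action of a semigroup $W$ by endomorphisms on an
additively written semigroup $V$, the semidirect product $V\rtimes W$ has the
multiplication $(v,w)(v',w')=(v+wv',ww')$. The pseudovariety $\pV*\pW$ consists
of the divisors of such products with $V\in\pV$ and $W\in\pW$. The operation $*$
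is associative, $\pV\subseteq\pV*\pW$, and $\pA*\pA=\pA$; see
\cite{Eil76,RS09}. Put
\[
  \pC_0=\pA,\qquad \pC_{d+1}=\pC_d*\pG*\pA .
\]
The \emph{group complexity} $\gc(S)$ of a finite semigroup $S$ is the least $d$
with $S\in\pC_d$, and $\gc(K)=\gc(M(K))$ for a regular language $K$.

A complete deterministic automaton over $\Sigma$ with state set $Q$ defines a
\emph{labelling}
\[
  \lambda: a_1\cdots a_r\mapsto (q_0,a_1)\cdots(q_{r-1},a_r),
\]
where $q_0,\ldots,q_r$ is its run. Apart from the theorems of K\H{o}nig and
Hanf, which are stated where they are used, we need three textbook facts
\cite{Eil76,Str94,RS09}.
\begin{enumerate}
\item[(F1)] If the transition monoid $T$ of the automaton is in $\pW$ and
  $M(K)\in\pV$, then $M(\lambda^{-1}(K))\in\pV*\pW$. (The wreath product
  $M(K)^Q\rtimes T$ recognizes $\lambda^{-1}(K)$.)
\item[(F2)] A word language definable in first-order logic with $<$ has a finite
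  aperiodic syntactic monoid.
\item[(F3)] Under a surjective homomorphism of finite semigroups, every group
  in the image is the image of a group.
\end{enumerate}

\subsection{Height Fragments and Results}

Let $s^0(x)=x$ and $s^{k+1}(x)=2^{s^k(x)}$. A formula class is \emph{at most
$k$-fold exponential wrt.\ group complexity} if $\gc(L[m])\leq s^k(O(m))$ for
every picture language $L$ definable in it. It is \emph{at least $k$-fold
exponential} if $\gc(L[m])\geq s^k(\Omega(m))$ for some such $L$.

\begin{theorem}[\cite{Mat12}]\label{th:main}
  For every $k\geq1$, each of the classes $\Sm1(\Pi^0_{k-1}(\Dm))$, $\Sm k$ and
  $\FO(\Sm k)$ is at most and at least $k$-fold exponential wrt.\ group
  complexity.
\end{theorem}

The witnesses in \cite{Mat12} are written with four letters; ours need two.
Applying the theorem to $k$ and to $k+1$ gives the separation results of that
paper.

\begin{corollary}[\cite{Mat12}]
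  For every $k\geq1$, some picture language is definable in $\Sm{k+1}$ and in
  $\Sm1(\FO(\Sm1))$, but not in $\FO(\Sm k)$.
\end{corollary}

\section{Expressibility Result}

In this section we fix $k\geq1$ and show that the smallest class in
(\ref{eq:incl}) is at least $k$-fold exponential. We use one component of
$\Gamma$ only and call its set variable $P$. In the pictures that we construct,
the other components are $0$.

\subsection{Regular Conditions on Tags}

Assign distinct bit strings of length $k+4$ to the \emph{tags}
$1,\ldots,k,+,-,\arr,\#$. A column \emph{has tag} $\theta$ if its topmost $k+4$
bits spell the string of $\theta$. This is a first-order property of its top
position, and we refer to a column by that position.

Given a picture and values for some variables, the \emph{tag word} records for
each column its tag, if any, and which of the variables contain or equal its top
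position. A \emph{regular condition} is a property given by a regular language
of tag words.

\begin{lemma}\label{lem:delta}
  \textup{(a)} Every regular condition is expressible in $\Dm$.

  \textup{(b)} There is a $\Dm$-formula $\eq_1(x,y)$ saying that $x,y$ are top
  positions whose columns agree on $P$.
\end{lemma}
\begin{proof}
  Let $\delta,\beta$ be first-order. If exactly one tuple $\bar Z$ of sets
  satisfies $\delta$, then $\exists\bar Z(\delta\wedge\beta)$ and
  $\forall\bar Z(\delta\rightarrow\beta)$ have the same truth value.

  For (a), let $\delta$ say that $\bar Z$ consists of subsets of the top row
  which record the run of a fixed deterministic automaton on the tag word. Let
  $\beta$ say that the run accepts.

  For (b), add to both formulas the conjunct that $x,y$ are top positions. Let
  $\delta$ say that $Z_1,Z_2$ are unions of columns which meet the top row in
  $\{x\}$ and $\{y\}$, respectively, and that $Z_3$ is a union of rows which
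  agrees with $P$ on $Z_1$. Let $\beta$ say that $Z_3$ agrees with $P$ on $Z_2$.
\end{proof}

\subsection{Comparing Codes}

Consider a height $m=k+4+\ell$ with $\ell\geq1$. The formulas below will not
depend on $m$. Put
\[
  D_1=\{0,1\}^\ell,\qquad D_{j+1}=\{+,-\}^{D_j},
\]
so that $|D_j|=s^j(\ell)$. Write $\overline\theta$ for the column with tag
$\theta$ and zeros below the tag. The \emph{code} $\code d$ of $d\in D_1$ is the
column with tag $1$ and $d$ below the tag. For $j<k$, the code of $d\in D_{j+1}$
is its table of values,
\[
  \code d\;=\;\overline{j+1}\;\prod_{e\in D_j}\overline{d(e)}\,\code e .
\]
The \emph{block} of a relation $R\subseteq D_k\times D_k$ is
\[
  w_R\;=\;\Big(\prod_{(d,e)\in R}\code d\;\overline\arr\;\code e\Big)\;
  \overline\# .
\]
Here products are concatenations, in some fixed order. A picture is
\emph{well-formed} if it is a concatenation of one or more blocks. In such a
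picture, every column with tag $j$ begins the code of an element of $D_j$, which
we call its \emph{value}.

\begin{lemma}\label{lem:eq}
  For $1\leq j\leq k$ there is a $\Pi^0_{j-1}(\Dm)$-formula $\eq_j(x,y)$ which
  holds for two columns with tag $j$ of a well-formed picture iff their values
  are equal.
\end{lemma}
\begin{proof}
  For $j=1$, use Lemma~\ref{lem:delta}(b). Call a column $u$ with tag $j$ a
  \emph{child} of $x$ if $x$ is the nearest column with tag $j+1$ to the left of
  $u$. In a well-formed picture, the children of $x$ begin the codes of the
  arguments in the table at $x$. Let $\clash_j(x,y,u,v)$ say that $u$ is a child
  of $x$, that $v$ is a child of $y$, and that the left neighbours of $u$ and
  $v$ have different tags. This is a regular condition. Two tables are equal iff
  they never give different signs to the same argument, so we may take
  \[
    \eq_{j+1}(x,y)\;=\;\forall u\,\forall v\,
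    \big(\clash_j(x,y,u,v)\rightarrow\neg\eq_j(u,v)\big).\qedhere
  \]
\end{proof}

\subsection{Assembling the Picture Language}

\begin{lemma}\label{lem:product}
  There is a $\Sm1(\Pi^0_{k-1}(\Dm))$-definable picture language $L$ such that,
  for every height $m>k+4$ and all $R_1,\ldots,R_r\subseteq D_k\times D_k$ with
  $r\geq1$,
  \[
    w_{R_1}\cdots w_{R_r}\in L\;\Leftrightarrow\;R_1\cdots R_r\neq\emptyset .
  \]
\end{lemma}
\begin{proof}
  Call a column \emph{selected} if its top position is in the set $X$. Let
  $\sel(X)$ say that, when the picture is cut after each tag $\#$, every piece
  has exactly one selected column, and this column has tag $\arr$. On
  $w_{R_1}\cdots w_{R_r}$, such an $X$ chooses a pair $(d_i,e_i)\in R_i$ for
  every $i$. It remains to express that $e_i=d_{i+1}$ for all $i<r$.

  Let $\link(X,x,y)$ say that, for some two consecutive selected columns $z<z'$,
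  the first column with tag $k$ after $z$ is $x$, and the last one before $z'$
  is $y$. The values of such $x$ and $y$ are $e_i$ and $d_{i+1}$. Both $\sel$
  and $\link$ are regular conditions. For $k\geq2$, define $L$ by
  \[
    \exists X\,\Big(\sel(X)\wedge\forall x\,\forall y\,
    \big(\link(X,x,y)\rightarrow\eq_k(x,y)\big)\Big).
  \]
  This formula is in the required class because $\Pi^0_{k-1}(\Dm)$ is closed
  under $\wedge$, $\vee$ and universal first-order quantifiers.

  For $k=1$, codes are single columns, and we define $L$ by
  $\exists X\exists Z\,(\sel(X)\wedge\gamma)$. Here the first-order formula
  $\gamma$ says that $X$ is a union of columns, that horizontal neighbours
  outside $X$ agree on $Z$, and that $Z$ agrees with $P$ on the columns next to
  the selected ones. Thus $Z$ copies $\code{e_i}$ along the rows up to
  $\code{d_{i+1}}$, and a suitable $Z$ exists iff $e_i=d_{i+1}$ for all $i<r$.
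\end{proof}

\begin{corollary}\label{cor:divide}
  For $m>k+4$ and $n=s^k(m-k-4)$, the monoid $B_n$ divides $M(L[m])$.
\end{corollary}
\begin{proof}
  The syntactic classes of the well-formed pictures form a subsemigroup of
  $M(L[m])$. For $w=w_{R_1}\cdots w_{R_r}$, Lemma~\ref{lem:product} gives
  \[
    (d,e)\in R_1\cdots R_r\;\Leftrightarrow\;
    w_{\{(d,d)\}}\,w\,w_{\{(e,e)\}}\in L .
  \]
  So the class of $w$ determines $R_1\cdots R_r$. This defines a homomorphism
  from the subsemigroup onto the monoid of relations on $D_k$.
\end{proof}

\subsection{The Complexity of the Monoid of Mappings}

It is classical that $\gc(T_n)=n-1$. Any linear lower bound will do for us, and
one has a short proof.

\begin{lemma}\label{lem:strip}
  Let $n\geq2$ and $\pW\in\{\pA,\pG\}$. If $T_n\in\pV*\pW$, then
  $T_{n-1}\in\pV$.
\end{lemma}
\begin{proof}
  Let $\pi$ map a subsemigroup $U$ of $V\rtimes W$ homomorphically onto $T_n$,
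  where $V\in\pV$ and $W\in\pW$. For $i\neq j$, let $t_{ij}\in T_n$ send $i$ to
  $j$ and fix the other points. By (F3), there is a group $G\subseteq U$ with
  $\pi(G)=\Sym_n$. Let $e$ be its identity, choose $u\in\pi^{-1}(t_{n1})$, and
  let $f$ be the idempotent power of $eue$.

  The conjugates $g^{-1}fg$ with $g\in G$ are idempotent, and their images under
  $\pi$ are all the $t_{ij}$. They all have the same $W$-component $z=z^2$.
  Indeed, a group $W$ has only one idempotent, and if $W$ is aperiodic, then all
  elements of $G$ have the same $W$-component as $e$. Let $F$ be the semigroup
  generated by these conjugates, and let $N=fFf\subseteq V\times\{z\}$.

  The mapping $(v,z)\mapsto zv$ is a homomorphism $N\rightarrow V$, since
  $z(v+zv')=zv+zv'$. It is injective: if $f=(v_0,z)$, then every $(v,z)\in N$
  equals $f\cdot(v,z)=(v_0+zv,z)$. Hence $N\in\pV$.

  Every mapping in $\pi(N)$ takes its values in $[n-1]$, so restriction to
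  $[n-1]$ gives a homomorphism $N\rightarrow T_{n-1}$. Its image contains the
  identity and, for distinct $i,j<n$, the restrictions of $t_{ij}$ and of
  $t_{in}t_{ji}t_{nj}$. The latter is the transposition of $i$ and $j$. These
  mappings generate $T_{n-1}$, so $T_{n-1}\in\pV$.
\end{proof}

\begin{theorem}\label{th:atleast}
  The class $\Sm1(\Pi^0_{k-1}(\Dm))$ is at least $k$-fold exponential wrt.\
  group complexity.
\end{theorem}
\begin{proof}
  If $T_n\in\pC_d$ with $n\geq2d+2$, then $2d$ applications of
  Lemma~\ref{lem:strip} give $T_{n-2d}\in\pA$. This is impossible, as $T_{n-2d}$
  contains a transposition. So $\gc(T_n)\geq(n-1)/2$. Since $T_n\subseteq B_n$,
  Corollary~\ref{cor:divide} yields
  \[
    \gc(L[m])\;\geq\;\tfrac12\big(s^k(m-k-4)-1\big)\;\geq\;s^k(m/2)
  \]
  for all large $m$.
\end{proof}

\section{Non-Expressibility Result}

In this section we show that the largest class in (\ref{eq:incl}) is at most
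$k$-fold exponential. The main step concerns words only.

\subsection{First-Order Logic with Products of Relations}\label{sec:words}

Let $\Sigma$ be a finite alphabet and $h:\Sigma^*\rightarrow B_n$ a monoid
homomorphism. For a word $a_1\cdots a_r$, put $h[x,y]=h(a_x\cdots a_y)$; this is
the identity if $x>y$. Let $\FO[h]$ be first-order logic on words with $<$, the
letter predicates, and the atomic formulas $h[x,y]=R$ for $R\in B_n$. Since
$B_n$ is finite, $\FO[h]$ can express, by a case distinction, any condition on a
fixed number of letters and of values such as $h[x+1,y-1]$.

\begin{lemma}\label{lem:konig}
  If $R\in B_n$ contains no permutation, then $R=R^-R^+$ for some relations
  $R^-\subseteq[n]\times[n-1]$ and $R^+\subseteq[n-1]\times[n]$.
\end{lemma}
\begin{proof}
  K\H{o}nig's theorem \cite{Kon31} states that, in a bipartite graph, a largest
  matching and a smallest vertex cover have the same size. The bipartite graph
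  of $R$ has no perfect matching, so $n-1$ vertices cover its edges. The edges
  at the $i$-th of them form a rectangle $Y_i\times Z_i$. Put
  $R^-=\{(p,i)\mid p\in Y_i\}$ and $R^+=\{(i,q)\mid q\in Z_i\}$.
\end{proof}

\begin{proposition}\label{prop:key}
  Let $n\geq1$ and $h:\Sigma^*\rightarrow B_n$. If $K$ is definable in $\FO[h]$,
  then $M(K)\in\pC_{n-1}$.
\end{proposition}
\begin{proof}
  We use induction on $n$. If $n=1$, then $h[x,y]$ only tells whether some
  letter in the interval is mapped to $\emptyset$. So (F2) applies.

  Let $n\geq2$. We apply two labellings. A labelling keeps the positions and the
  old letters, so in order to translate a formula it suffices to translate its
  atoms $h[x,y]=R$, where we may assume $x\leq y$.

  \smallskip
  \emph{Step 1: a permutation automaton.} For each letter $a$, choose a
  permutation $\pi_a\subseteq h(a)$ if there is one, and let $\pi_a$ be the
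  identity otherwise. Let $\lambda_1$ be the labelling of the automaton with
  states $\Sym_n$, the identity as initial state, and transitions
  $g\mapsto g\pi_a$. Its transition monoid is a group. On the new letters,
  define
  \[
    h_1(g,a)=g\cdot h(a)\cdot(g\pi_a)^{-1}.
  \]
  Each of these relations is reflexive or contains no permutation. If
  $g_0,\ldots,g_r$ is the run, the product telescopes:
  \[
    h[x,y]=g_{x-1}^{-1}\cdot h_1[x,y]\cdot g_y .
  \]
  The new letters at $x$ and $y$ determine $g_{x-1}$ and $g_y$. Hence
  $K=\lambda_1^{-1}(K_1)$ for a language $K_1$ definable in $\FO[h_1]$.

  \smallskip
  \emph{Step 2: an aperiodic automaton.} Call a new letter $b$ a \emph{cut} if
  $h_1(b)$ is not reflexive. For each cut, fix a factorization
  $h_1(b)=R_b^-R_b^+$ as in Lemma~\ref{lem:konig}. Let $\lambda_2$ be the
  labelling of the automaton whose states are the relations
  $E\subseteq[n-1]\times[n]$, with initial state $\emptyset$ and transitions
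  \[
    E\mapsto R_b^+\ \text{ if $b$ is a cut},\qquad
    E\mapsto E\cdot h_1(b)\ \text{ otherwise.}
  \]
  A word containing a cut acts as a constant. Any other word maps each state to
  a superset of it. In both cases the powers of the action stabilize, so the
  transition monoid is aperiodic. Define a homomorphism $h_2$ into $B_{n-1}$ by
  \[
    h_2(E,b)=E\cdot R_b^-\ \text{ if $b$ is a cut},\qquad
    h_2(E,b)=\mathrm{id}\ \text{ otherwise.}
  \]
  We express $h_1[x,y]$ in $\FO[h_2]$. Let $b_z$ denote the letter at position
  $z$ before the second labelling.

  Suppose first that there is no cut from $x$ to $y$. By reflexivity,
  $(p,q)\in h_1[x,y]$ iff there are $t\geq0$ positions
  $x\leq z_1<\cdots<z_t\leq y$ with $(p,q)\in h_1(b_{z_1})\cdots h_1(b_{z_t})$.
  If $t$ is minimal, a witnessing path from $p$ to $q$ visits no point twice, so
  $t<n$. Thus $h_1[x,y]$ is first-order definable from $<$ and the letters.

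  Otherwise, let $u$ be the first and $v$ the last cut from $x$ to $y$. If
  $z<z'$ are consecutive cuts, then the labelled letter at $z'$ has the
  $h_2$-value $R^+_{b_z}\cdot h_1[z+1,z'-1]\cdot R^-_{b_{z'}}$. Multiplying
  these values gives
  \[
    h_1[x,y]\;=\;h_1[x,u-1]\cdot R^-_{b_u}\cdot h_2[u+1,v]\cdot R^+_{b_v}
    \cdot h_1[v+1,y].
  \]
  The positions $u,v$ are first-order definable, and the two outer intervals
  contain no cut. Hence $K_1=\lambda_2^{-1}(K_2)$ for a language $K_2$ definable
  in $\FO[h_2]$.

  \smallskip
  By induction, $M(K_2)\in\pC_{n-2}$. Applying (F1) twice, we obtain
  \[
    M(K)\in\pC_{n-2}*\pA*\pG=\pC_{n-2}*\pG\subseteq\pC_{n-1}.\qedhere
  \]
\end{proof}

\subsection{From Pictures to Words}

Values of free variables are presented to an automaton as marks on the positions
of the picture. The automaton \emph{decides} a formula at height $m$ if, reading
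such a marked picture of height $m$ column by column, it accepts iff the formula
holds.

\begin{lemma}[\cite{MT97}]\label{lem:nfa}
  For $k\geq1$, every $\Sm k$-formula is decided at height $m$ by a
  non-deterministic automaton with $s^k(O(m))$ states.
\end{lemma}
\begin{proof}
  By Hanf's theorem \cite{FSV95}, for every first-order formula there are $r$
  and $t$ such that, on structures of degree at most four, its truth depends
  only on how often each isomorphism type of $r$-neighbourhood occurs, counted
  up to $t$. The number of types does not depend on $m$. A deterministic
  automaton can maintain these counts if it also stores the last $2r$ columns.
  This takes $2^{O(m)}$ states.

  For non-deterministic automata, an existential set quantifier is a projection
  and costs no states. The connectives $\wedge$ and $\vee$ multiply or add the
  numbers of states, which preserves a bound of the form $s^k(O(m))$. This
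  settles $k=1$. The passage from $\Sm k$ to $\Bool(\Sm k)$ costs one
  exponential, by the subset construction. The claim follows by induction.
\end{proof}

\begin{theorem}\label{th:atmost}
  For $k\geq1$, the class $\FO(\Sm k)$ is at most $k$-fold exponential wrt.\
  group complexity.
\end{theorem}
\begin{proof}
  Let $L$ be defined by a formula $\phi$ that is built from $\Sm k$-formulas
  $\psi_1,\ldots,\psi_r$ by boolean connectives and first-order quantifiers. We
  may assume that $\phi$ has no free first-order variable, since such a variable
  can be traded for a set variable that is required to be a singleton.

  Fix $m$ and take the disjoint union of the automata that Lemma~\ref{lem:nfa}
  provides for the $\psi_i$. It has $n\leq s^k(O(m))$ states. For a column
  $a\in\Gamma^m$, let $h(a)\in B_n$ be its transition relation when no
  first-order variable is marked in it.

  Replace each existential or universal quantifier outside the $\psi_i$ by a
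  disjunction or conjunction, respectively, over the $m$ rows, followed by a
  quantifier over columns. In each resulting copy of $\psi_i$, the rows of the
  free first-order variables are fixed. Whether the automaton for $\psi_i$
  accepts then depends only on the relative order of the columns of these
  variables, on the letters in these columns, and on the $h$-values of the
  intervals before, between and after them. This is expressible in $\FO[h]$.

  So $L[m]$ is definable in $\FO[h]$, and Proposition~\ref{prop:key} gives
  $\gc(L[m])<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Combine Theorems~\ref{th:atleast} and~\ref{th:atmost} with the inclusions
  (\ref{eq:incl}).
\end{proof}

\section{Conclusion}

\subsection{Remarks on the Method}

Both parts of the proof measure group complexity by the number of points on
which relations act. Lemma~\ref{lem:strip} shows that one aperiodic or group
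factor accounts for at most one point. Proposition~\ref{prop:key} shows that one
factor of each kind suffices to remove a point, whatever first-order formula is
evaluated afterwards. The logic of pictures enters only in determining how many
points are available at height $m$.

\subsection{Open Questions}

Two letters are necessary in Theorem~\ref{th:main}. Over one letter, every
$M(L[m])$ is generated by a single element and has complexity at most one. The
question in \cite{Mat12} whether $\Sm{k+1}$ and $\FO(\Sm k)$ can be separated in
the same direction over one letter therefore calls for another measure. Nor does
our argument bear on the question, also listed there, whether
$\Sm1(\FO(\Sm1))$ captures all of monadic second-order logic over pictures: by
Theorem~\ref{th:atleast}, that class is at least $k$-fold exponential for every
$k$.

{\footnotesize
\begin{thebibliography}{GRST96}

\bibitem[AFS00]{AFS00}
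M.~Ajtai, R.~Fagin, and L.~Stockmeyer.
The closure of monadic NP.
\emph{J. Comput. System Sci.}, 60(3):660--716, 2000.

\bibitem[Col07]{Col07}
T.~Colcombet.
On factorisation forests.
arXiv:cs/0701113, 2007.

\bibitem[Eil76]{Eil76}
S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~B.
Academic Press, 1976.

\bibitem[FSV95]{FSV95}
R.~Fagin, L.~Stockmeyer, and M.~Vardi.
On monadic NP vs.\ monadic co-NP.
\emph{Inform. and Comput.}, 120(1):78--92, 1995.

\bibitem[GRST96]{GRST96}
D.~Giammarresi, A.~Restivo, S.~Seibert, and W.~Thomas.
Monadic second-order logic over rectangular pictures and recognizability by
tiling systems.
\emph{Inform. and Comput.}, 125(1):32--45, 1996.

\bibitem[GV20]{GV20}
A.~M. Gaysin and M.~V. Volkov.
Block-groups and Hall relations.
arXiv:2009.05627, 2020.

\bibitem[JM01]{JM01}
D.~Janin and J.~Marcinkowski.
A toolkit for first order extensions of monadic games.
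In \emph{STACS 2001}, LNCS 2010, pages 353--364. Springer, 2001.

\bibitem[K\H{o}n31]{Kon31}
D.~K\H{o}nig.
Gr\'afok \'es m\'atrixok.
\emph{Mat. Fiz. Lapok}, 38:116--119, 1931.

\bibitem[Mat99]{Mat99}
O.~Matz.
\emph{Dot-depth and monadic quantifier alternation over pictures}.
PhD thesis, RWTH Aachen, 1999.

\bibitem[Mat12]{Mat12}
O.~Matz.
First-order quantifiers and the syntactic monoid of height fragments of picture
languages.
arXiv:1204.4443, 2012.

\bibitem[MT97]{MT97}
O.~Matz and W.~Thomas.
The monadic quantifier alternation hierarchy over graphs is infinite.
In \emph{LICS 1997}, pages 236--244. IEEE, 1997.

\bibitem[Rho74a]{Rho74a}
J.~Rhodes.
Finite binary relations have no more complexity than finite functions.
\emph{Semigroup Forum}, 7:92--103, 1974.

\bibitem[Rho74b]{Rho74b}
J.~Rhodes.
Proof of the fundamental lemma of complexity (strong version) for arbitrary
finite semigroups.
\emph{J. Combin. Theory Ser.~A}, 16(2):209--214, 1974.

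\bibitem[RS09]{RS09}
J.~Rhodes and B.~Steinberg.
\emph{The q-theory of Finite Semigroups}.
Springer, 2009.

\bibitem[RT71]{RT71}
J.~Rhodes and B.~Tilson.
Lower bounds for complexity of finite semigroups.
\emph{J. Pure Appl. Algebra}, 1:79--95, 1971.

\bibitem[Sch97]{Sch97}
N.~Schweikardt.
The monadic quantifier alternation hierarchy over grids and pictures.
In \emph{CSL 1997}, LNCS 1414, pages 441--460. Springer.

\bibitem[Sto74]{Sto74}
L.~Stockmeyer.
\emph{The complexity of decision problems in automata theory and logic}.
PhD thesis, MIT, 1974.

\bibitem[Str94]{Str94}
H.~Straubing.
\emph{Finite Automata, Formal Logic, and Circuit Complexity}.
Birkh\"auser, 1994.

\bibitem[Zei67]{Zei67}
H.~P. Zeiger.
Cascade synthesis of finite-state machines.
\emph{Information and Control}, 10(4):419--433, 1967.

\end{thebibliography}}

\end{document}
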